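\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}

\title{Weighted Maximin Share for Chores: Factor $2.9$ for Every Agent\\ and the Optimal Factor $e$ for All but Constantly Many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weighted maximin share (WMMS) fairness for indivisible chores with additive costs and arbitrary positive weights. Nguyen, Elbassioni, and Rothe~\cite{NER26} recently placed the best universal approximation factor between $e\approx2.718$ and $4.12424$. We show that a $2.9$-WMMS allocation always exists and that a deterministic greedy algorithm finds one in polynomial time. In the same allocation, all agents except an absolute constant number of the heaviest pay at most $e$ times their share. If sufficiently many agents have at least half the largest weight, a variant of the algorithm gives the factor $e$ to every agent. In both statements the constant $e$ is best possible. For unrestricted instances and a factor common to all agents, the remaining gap is $[e,2.9]$.
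\end{abstract}

\section{Introduction}
When unpleasant tasks are shared, the participants often differ both in how costly they find each task and in how much of the work they are expected to do. The \emph{maximin share}~\cite{Bud11} accounts for the first difference by giving each agent a benchmark computed from her own costs. The \emph{weighted maximin share} (WMMS)~\cite{FGH19,ACL19} also accounts for the second. Each agent imagines dividing the chores as nearly in proportion to the weights as indivisibility allows, and her benchmark is her weight times the largest cost per unit of weight in that division.

These benchmarks cannot always be met simultaneously, so one asks by what factor they must be relaxed. Two obstacles arise. A light agent cannot take an expensive chore at all, so the capacity of heavy agents must be protected. Moreover, whole chores rarely fill a budget exactly. The best previous bound treats these obstacles separately: it loses about $3.02$ in a fractional assignment and a further $1.10$ in rounding~\cite{NER26}.

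This paper treats them together. We regard an agent who has spent part of her budget as a lighter agent, who can still take smaller chores later. No fractional solution is rounded, and the resulting guarantee matches the known lower bound for all but a constant number of agents.

\section{Related work and Our Contribution}
\subsection{Related work}

\paragraph{Weighted MMS for goods.}
The notion is due to Farhadi et al.~\cite{FGH19}. For $n$ agents and goods, they showed that a $1/n$ fraction of the share is achievable and cannot be improved.

\paragraph{Weighted MMS for chores.}
Aziz, Chan, and Li~\cite{ACL19} began the study of chores, and Wang, Li, and Lu~\cite{WLL24} reached a logarithmic factor. The first constant factors were found independently by Li, Wang, and Xing~\cite{LWX25} and by Seddighin and Seddighin~\cite{SS25}. To our knowledge, the best previous bounds on both sides are those of Nguyen, Elbassioni, and Rothe~\cite{NER26}; see Table~\ref{tab:comparison}.

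The algorithm closest to ours is that of Li, Wang, and Xing. It rounds weights and costs to powers of two and scans the chores from largest to smallest. Each chore goes to a cheapest eligible agent, and ties go to the lighter agent. Their analysis uses the fact that a heavier agent then wins only with a factor-two advantage. We take this greedy scheme and this observation from them. Our algorithm differs in that residual budgets govern both eligibility and ties, and the rounding grid moves from one chore to the next.

\paragraph{Shifted grids in scheduling.}
Averaging over shifts of a geometric sequence is a standard device in online scheduling on related machines~\cite{BCK00,ES09}. Chen and Xiao~\cite{CX26} recently used such an average to build a fractional comparison schedule. Our moving grid is a deterministic form of the same device.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lcc@{}}
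\toprule
Work & Upper bound & Lower bound\\
\midrule
Aziz--Chan--Li~\cite{ACL19} & $n$ & $4/3$\\
Wang--Li--Lu~\cite{WLL24} & $O(\log n)$ & $(1+\sqrt3)/2$\\
Seddighin--Seddighin~\cite{SS25} & $20$ & ---\\
Li--Wang--Xing~\cite{LWX25} & $12$ & $2$\\
Nguyen--Elbassioni--Rothe~\cite{NER26} & $4.124234528$ & $e$\\
\textbf{This work}, every agent & $\mathbf{2.9}$ & ---\\
\textbf{This work}, all but $O(1)$ agents & $\boldsymbol e$ & $e$ (adapting~\cite{NER26})\\
\bottomrule
\end{tabular}
\caption{Bounds on the WMMS factor for chores.}
\label{tab:comparison}
\end{table}

\subsection{Our contribution}
Throughout, $n_0=2^{14}$. We have not optimized this constant.
\begin{enumerate}
\item Every instance has a $2.9$-WMMS allocation in which all agents other than the $n_0$ heaviest obtain the factor $e$ (Theorem~\ref{thm:main}). It is computed in polynomial time, without linear programming or a scheduling approximation scheme.
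\item If at least $n_0$ agents have at least half the largest weight, an $e$-WMMS allocation exists and is computed in polynomial time (Theorem~\ref{thm:flat}).
\item The constant $e$ is optimal in both results (Theorem~\ref{thm:lower}). This is a short consequence of the construction in~\cite{NER26}.
\end{enumerate}
We do not prove that every instance has an $e$-WMMS allocation.

\section{Preliminaries}
An instance has agents $\cN=[n]$ with weights $w_1\ge\dots\ge w_n>0$, chores $\cM=[m]$, and nonnegative additive cost functions $v_i$. An allocation is a partition $(A_1,\dots,A_n)$ of $\cM$ into possibly empty bundles.

\begin{definition}[Weighted maximin share]
The share of agent $i$ is
\[
\mu_i=w_i\min_{(A_1,\dots,A_n)}\max_{j\in\cN}\frac{v_i(A_j)}{w_j}.
\]
An allocation is $\gamma$-WMMS if $v_i(A_i)\le\gamma\mu_i$ for all $i$.
\end{definition}

An agent with $v_i(\cM)=0$ can take every chore, so we assume that there is no such agent. Let $v_i^{(1)}\ge\dots\ge v_i^{(m)}$ be the costs of agent $i$ in sorted order, and put
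\begin{equation}\label{eq:norm}
S(t)=\sum_{i\le\min\{t,n\}}w_i,\qquad
\tau_i=\max_{1\le t\le m}\frac{v_i^{(1)}+\dots+v_i^{(t)}}{S(t)},\qquad
c_i(t)=\frac{v_i^{(t)}}{\tau_i}.
\end{equation}
We call $c_i(t)$ her cost for \emph{position} $t$ and write $C_i(t)=\sum_{h\le t}c_i(h)$. Then $c_i$ is nonincreasing and
\begin{equation}\label{eq:prefix}
C_i(t)\le S(t)\qquad(0\le t\le m).
\end{equation}
The number $\tau_i$ is the classical preemptive makespan bound~\cite{HLS77}. The next lemma combines it with the standard reduction to identically ordered costs~\cite{BL16,BK20}.

\begin{lemma}[Normalization]\label{lem:norm}
Suppose the positions are partitioned among the agents so that the positions of agent $i$ have total $c_i$-cost at most $\gamma_iw_i$. Then one can compute in polynomial time an allocation with $v_i(A_i)\le\gamma_i\mu_i$ for all $i$.
\end{lemma}
\begin{proof}
In a partition attaining $\mu_i$, the $t$ costliest chores of agent $i$ lie in at most $t$ bundles. Their cost is therefore at most $(\mu_i/w_i)S(t)$, which gives $w_i\tau_i\le\mu_i$. For $t=m,m-1,\dots,1$, let the owner $i$ of position $t$ take her cheapest remaining chore. Exactly $t$ chores remain, so she pays at most $v_i^{(t)}=\tau_ic_i(t)$. Her total is at most $\tau_i\gamma_iw_i\le\gamma_i\mu_i$.
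\end{proof}

Because $c_i$ is nonincreasing, $C_i(u)/u\ge C_i(t)/t\ge c_i(t)$ for $1\le u\le t$. Consequently, if $x\le y$ and $0\le\eta t\le u\le t$, then
\begin{equation}\label{eq:avg}
xC_i(u)+y\bigl(C_i(t)-C_i(u)\bigr)\le\bigl(\eta x+(1-\eta)y\bigr)C_i(t).
\end{equation}

\section{A universal 2.9 upper bound and the factor $e$}

\begin{theorem}[Universal upper bound]\label{thm:main}
Every instance has an allocation with $v_i(A_i)\le2.9\,\mu_i$ for all $i$ and $v_i(A_i)\le e\,\mu_i$ for all $i>n_0$. For rational input it can be computed in deterministic polynomial time.
\end{theorem}

\begin{theorem}[Many heavy agents]\label{thm:flat}
Every instance with $n\ge n_0$ and $w_{n_0}\ge w_1/2$ has an $e$-WMMS allocation. For rational input it can be computed in deterministic polynomial time.
\end{theorem}

\paragraph{An overview of the algorithm.}
Each agent has a budget, and position $t$ is assigned in round $t$. Among the agents who can afford it, we choose one with the lowest \emph{score} $[c_i(t)]_t$. Ties go to the smallest residual budget, and the recipient pays her unrounded cost. In an \emph{exact} round, $[c]_t=c$. In a round that uses the \emph{grid} $(q,N)$, we set $[0]_t=0$ and
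\[
[c]_t=\min\{q^z: z\in\mathbb Z,\ z\equiv t\ (\mathrm{mod}\ N),\ q^z\ge c\}\qquad(c>0).
\]
We call $q^N$ the \emph{ratio} of the grid. We have $c\le[c]_t\le q^Nc$, and distinct scores in one round differ by at least the factor $q^N$. The rounds are scheduled as follows.
\begin{itemize}
\item Rounds $1,\dots,25$ are exact.
\item Rounds $26,\dots,n_0$ use the grid $(10/9,\,9)$.
\item For $N=128,256,512,\dots$, \emph{stage $N$} consists of the rounds $N^2<t\le4N^2$ and uses the grid $(1+\frac1{N+6},\,N)$. Note that $n_0=128^2$.
\end{itemize}

Informally, a fine moving grid of ratio $r$ inflates costs by about $(r-1)/\ln r$ on average. Lemma~\ref{lem:restart} will show that budgets $\gamma w_i$ can absorb an inflation of about $\gamma(1-1/r)$. This calls for $\gamma\approx r/\ln r$, whose minimum is $e$. The averaging is accurate only after many rounds, and the larger budgets of the first $n_0$ agents pay for the start.

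\begin{algorithm}[ht]
\caption{Greedy allocation with a moving grid}\label{alg}
\begin{algorithmic}[1]
\State Compute the costs $c_i(t)$ by~\eqref{eq:norm}.
\State Set $\alpha\gets2.9$ and choose a rational $\beta$ with $e-1/(m+n_0)\le\beta\le e$.
\State Set $b_i\gets\alpha w_i$ for $i\le n_0$ and $b_i\gets\beta w_i$ for $i>n_0$.
\For{$t=1,\dots,m$}
\State Among agents with $c_j(t)\le b_j$, choose $j$ minimizing $([c_j(t)]_t,\,b_j)$ lexicographically.
\State Give position $t$ to $j$ and set $b_j\gets b_j-c_j(t)$.
\EndFor
\State \Return the allocation given by Lemma~\ref{lem:norm}.
\end{algorithmic}
\end{algorithm}

No budget is ever exceeded. We must show that every round can be \emph{completed}, meaning that some agent can afford its position.

\subsection{The greedy process}
In this subsection the initial budgets $B_i\ge w_i$ and the schedule of rounds are arbitrary. Put $B(t)=\sum_{i\le\min\{t,n\}}B_i$. Let $b_i(t)$ be the residual budget of agent $i$ after round $t$, let $a_t$ be the amount paid in round $t$, and let $L(t)=a_1+\dots+a_t$. Agent $i$ is \emph{available} in round $t$ if $c_i(t)\le b_i(t-1)$.

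For an agent $k$, indices $0\le s\le t\le m$, and $R\ge1$, define the \emph{charge}
\[
Q_k(s,t,R)=(R-1)C_k(s)
+\sum_{\substack{s<h\le t\\ h\text{ exact}}}Rc_k(h)
+\sum_{\substack{s<h\le t\\ h\text{ not exact}}}[c_k(h)]_h .
\]
It does not depend on the choices made by the algorithm.

\begin{lemma}[Restart inequality]\label{lem:restart}
Suppose rounds $1,\dots,t-1$ are completed and
\begin{equation}\label{eq:safe}
L(t-1)\le B(t-1)-S(t-1).
\end{equation}
Then round $t$ is completed. Moreover, there are an agent $k$ and an index $0\le s<t$ such that
\begin{equation}\label{eq:early}
C_k(s)\ge\frac st\bigl(B(t)-L(t)\bigr)
\end{equation}
and, for every $R\ge1$ that does not exceed the ratio of any grid used in rounds $s+1,\dots,t$,
\begin{equation}\label{eq:restart}
L(t)\le\bigl(RL(s)-(R-1)B(s)\bigr)+Q_k(s,t,R).
\end{equation}
\end{lemma}
\begin{proof}
Let $k$ maximize $b_k(t-1)$. The first $\min\{t,n\}$ agents have together spent at most $L(t-1)$, and $B-S$ is nondecreasing. Hence
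\begin{equation}\label{eq:rich}
t\,b_k(t-1)\ge B(t)-L(t-1)\ge S(t)\ge C_k(t)\ge t\,c_k(t).
\end{equation}
Thus $k$ is available in round $t$, and the round is completed.

Let $s$ be the last round before $t$ in which $k$ is unavailable, with $s=0$ if there is none. If $s\ge1$, then $b_k(s)=b_k(s-1)<c_k(s)$. In either case $C_k(s)\ge s\,b_k(s)\ge s\,b_k(t-1)$, and \eqref{eq:early} follows from~\eqref{eq:rich}.

Put $D(h)=\sum_i\max\{b_i(h)-b_k(h),0\}$. Then $D(t-1)=0$, whereas
\[
D(s)\ge\sum_{i\le\min\{s,n\}}\bigl(b_i(s)-b_k(s)\bigr)\ge B(s)-L(s)-C_k(s).
\]
Let $H$ be the set of rounds $h\in(s,t]$ whose recipient $j$ has $b_j(h-1)>b_k(h-1)$. A round in $H$ decreases $D$ by at most $a_h$. No other round in $(s,t]$ decreases $D$, including a round won by $k$ herself. Therefore
\begin{equation}\label{eq:mass}
\sum_{h\in H}a_h\ge B(s)-L(s)-C_k(s).
\end{equation}

Agent $k$ is available in every round $h\in(s,t]$. Thus $a_h\le c_k(h)$ in an exact round and $a_h\le[c_k(h)]_h$ in a grid round. In a grid round $h\in H$, the recipient would lose a tie against $k$. Her score is therefore strictly smaller than that of $k$, and so $Ra_h\le[c_k(h)]_h$. Summing these bounds gives
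\[
L(t)-L(s)+(R-1)\sum_{h\in H}a_h\le Q_k(s,t,R)-(R-1)C_k(s).
\]
Substituting~\eqref{eq:mass} proves~\eqref{eq:restart}.
\end{proof}

As a first application, take $B_i=4w_i$, make every round exact, and put $R=2$. Induction on~\eqref{eq:restart} gives $L(t)\le2S(t)$. Thus always choosing the cheapest available agent already yields a $4$-WMMS allocation.

\subsection{The first $n_0$ rounds}
We return to Algorithm~\ref{alg}, for which $B(t)=\alpha S(t)$ when $t\le n_0$. Put
\[
r=(10/9)^9=2.581174\ldots,\qquad \ell=\alpha(1-1/r)=1.776480\ldots,
\]
and define $R_0=1$ and
\[
R_t=\begin{cases}
\max\{\frac{29}{19},\ \frac{19}{9}(1-\frac1t)\},&1\le t\le25,\\
5/2,&26\le t\le31,\\
r,&32\le t\le n_0.
\end{cases}
\]
All these values lie in $[1,r]$. The following facts are checked in the appendix.

\begin{lemma}[Initial parameters]\label{lem:num1}
We have $R_t(\alpha-R_s)\ge\alpha(1-s/t)$ for $1\le s<t\le25$. We also have $R_s-s/25\le\varphi:=803/525$ for $0\le s\le25$.
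\end{lemma}

\begin{lemma}[The nine-step grid]\label{lem:sweep}
For every agent $k$ and $25\le u<t\le\min\{m,n_0\}$,
\[
\sum_{h=u+1}^t[c_k(h)]_h\le\ell\bigl(C_k(t)-C_k(u)\bigr)+6.172\,c_k(u+1).
\]
\end{lemma}
\begin{proof}
Let $q=10/9$ and define $V_i$ by the following table, with subscripts of $V$ read modulo $9$.
\begin{center}\footnotesize
\begin{tabular}{@{}c|rrrrrrrrr@{}}
$i$&1&2&3&4&5&6&7&8&9\\\hline
$V_i$&4.4010&4.8900&5.4319&5.8366&6.0889&6.1718&6.0666&5.7523&5.2057\\
$q^i-\ell\le$&$-.6653$&$-.5419$&$-.4047$&$-.2523$&$-.0829$&.1052&.3143&.5466&.8047
\end{tabular}
\end{center}
For $i=1,\dots,9$, the table gives
\begin{equation}\label{eq:V}
q^i-\ell\le V_i-V_{i+1},\qquad V_{i+1}\le qV_i,\qquad 0<V_i\le6.172.
\end{equation}
Positions of cost zero form a suffix and contribute nothing, so discard them. Let $d_h$ be the largest integer power of $q$ strictly below $c_k(h)$. Then $[c_k(h)]_h=q^{i_h}d_h$, where $i_h\in\{1,\dots,9\}$ and $i_h\equiv h-\log_qd_h\pmod 9$. By~\eqref{eq:V},
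\[
[c_k(h)]_h-\ell c_k(h)\le(q^{i_h}-\ell)d_h\le V_{i_h}d_h-V_{i_h+1}d_h .
\]
For consecutive positions, $d_{h+1}=q^{-p}d_h$ with an integer $p\ge0$, and $i_{h+1}\equiv i_h+1+p$. Applying the second inequality of~\eqref{eq:V} $p$ times gives $V_{i_{h+1}}d_{h+1}\le V_{i_h+1}d_h$. The displayed bounds therefore telescope to at most $V_{i_{u+1}}d_{u+1}\le6.172\,c_k(u+1)$.
\end{proof}

\begin{lemma}[Initial charges]\label{lem:charge}
For every agent $k$, every $26\le t\le\min\{m,n_0\}$, and every $0\le s\le t$,
\[
Q_k(s,t,R_s)\le\alpha(1-1/R_t)\,C_k(t).
\]
\end{lemma}
\begin{proof}
Put $u=\max\{s,25\}$. If $s\le25$, then \eqref{eq:avg} and Lemma~\ref{lem:num1} give
\[
Q_k(s,u,R_s)\le(R_s-s/25)\,C_k(u)\le\varphi\,C_k(u).
\]
If $s>25$, then $Q_k(s,u,R_s)=(R_s-1)C_k(u)$. Since $3/2<\varphi$, in all cases
\[
Q_k(s,t,R_s)\le\varphi_uC_k(u)+\sum_{h=u+1}^t[c_k(h)]_h,
\qquad
\varphi_u=\begin{cases}\varphi,&25\le u\le31,\\ r-1,&u\ge32.\end{cases}
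\]
If $t\le31$, use $[c]_h\le rc$ and \eqref{eq:avg} with $\eta=25/31$. The resulting coefficient of $C_k(t)$ is $(25\varphi+6r)/31<1.734$, which is below $\alpha(1-2/5)=1.74$.

If $t\ge32$, use Lemma~\ref{lem:sweep} and $c_k(u+1)\le C_k(u)/u$ whenever the sum is nonempty. It then suffices that $\varphi_u+6.172/u\le\ell$. This holds because
\[
\varphi+\frac{6.172}{25}<1.77641<\ell
\qquad\text{and}\qquad
r-1+\frac{6.172}{32}<1.77406<\ell.\qedhere
\]
\end{proof}

\begin{lemma}[Initial rounds]\label{lem:initial}
Algorithm~\ref{alg} completes every round $t\le\min\{m,n_0\}$, and $L(t)\le(1-1/R_t)B(t)$.
\end{lemma}
\begin{proof}
We use induction on $t$, the bound being trivial for $t=0$. The bound at $t-1$ implies~\eqref{eq:safe} because $R_{t-1}\le\alpha$. Take $k$ and $s$ from Lemma~\ref{lem:restart}, and put $R=R_s\le r$. By induction the first term of~\eqref{eq:restart} is nonpositive, so $L(t)\le Q_k(s,t,R_s)$. For $t\ge26$, Lemma~\ref{lem:charge} and~\eqref{eq:prefix} finish the step.

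Let $t\le25$. If $s=0$, then $L(t)\le S(t)=(1-19/29)B(t)$, which suffices. If $s\ge1$, put $M=\alpha S(t)-L(t)$. By~\eqref{eq:early},
\[
L(t)\le R_sC_k(t)-C_k(s)\le R_sS(t)-\frac st M .
\]
Hence $(1-s/t)M\ge(\alpha-R_s)S(t)$. Lemma~\ref{lem:num1} now gives $M\ge\alpha S(t)/R_t$, as required.
\end{proof}

\subsection{The remaining rounds}
Write
\[
q_N=1+\frac1{N+6},\qquad r_N=q_N^N,\qquad K_N=\frac1N\sum_{i=1}^Nq_N^i,\qquad \ell_N=e-1-\frac{6.6}N .
\]
The following estimates are also proved in the appendix.

\begin{lemma}[Stage parameters]\label{lem:num2}
For $N\ge128$,
\[
r\le r_N\le r_{2N},\qquad r_N-1\le\ell_{N/2},\qquad K_N\le e-1-5/N.
\]
If also $N^2<m$, then $\ell_N\le\beta(1-1/r_N)$ and $\ell_N\le\beta-1$.
\end{lemma}

\begin{lemma}[One stage]\label{lem:stage}
For every agent $k$, every stage $N$, and $N^2\le u\le t\le\min\{m,4N^2\}$,
\[
\ell_{N/2}\,C_k(u)+\sum_{h=u+1}^t[c_k(h)]_h\le\ell_N\,C_k(t).
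\]
\end{lemma}
\begin{proof}
The case $u=t$ is clear. In $N$ consecutive rounds of the stage, a fixed number $c>0$ is rounded to each of the $N$ smallest powers of $q_N$ that are at least $c$. These scores sum to at most $NK_Nc$.

Split $(u,t]$ into consecutive groups of $N$ rounds, the last possibly shorter. Rounding is monotone, so the scores in a group sum to at most $NK_N$ times the first cost in that group. For every group but the first, this cost is at most the average cost in the preceding group. For the first group it is $c_k(u+1)\le C_k(u)/N^2$. Hence
\[
\sum_{h=u+1}^t[c_k(h)]_h\le\frac{K_N}N\,C_k(u)+K_N\bigl(C_k(t)-C_k(u)\bigr).
\]
Since $K_N\le e-1-5/N<1.8$, the left side of the lemma is at most
\[
\Bigl(e-1-\frac{11.4}N\Bigr)C_k(u)+\Bigl(e-1-\frac5N\Bigr)\bigl(C_k(t)-C_k(u)\bigr).
\]
Apply~\eqref{eq:avg} with $\eta=1/4$, and note that $(11.4+3\cdot5)/4=6.6$.
\end{proof}

The next lemma is stated so that it serves both theorems.

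\begin{lemma}[Continuation]\label{lem:continue}
Let $m>n_0$. Run the greedy process with budgets $B_i\ge w_i$ such that $B(t)=\beta S(t)+X$ for all $t\ge n_0$, where $X\ge0$. Let each of the first $n_0$ rounds be exact or have ratio $r$, and let the later rounds follow the stages. Suppose that the first $n_0$ rounds are completed and that, for each $0\le s\le n_0$, some $\rho_s\in[1,r]$ satisfies
\begin{equation}\label{eq:handoff}
L(s)\le(1-1/\rho_s)B(s),\qquad
Q_k(s,n_0,\rho_s)\le X+1.6\,C_k(n_0)\quad\text{for all }k.
\end{equation}
Then all $m$ rounds are completed.
\end{lemma}
\begin{proof}
We show by induction on $t$ that each round $t$ of each stage $N$ is completed and satisfies
\begin{equation}\label{eq:late}
L(t)\le X+\ell_NS(t).
\end{equation}
For $t=n_0+1$, condition~\eqref{eq:safe} follows from~\eqref{eq:handoff}, since $B(n_0)/\rho_{n_0}\ge\beta S(n_0)/r\ge S(n_0)$. For later $t$, it follows from~\eqref{eq:late} at $t-1$ and the last inequality of Lemma~\ref{lem:num2}. Take $k$ and $s$ from Lemma~\ref{lem:restart}.

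If $s\le n_0$, use $R=\rho_s$, which is allowed because every grid has ratio at least $r$. Since $1.6<\ell_{64}$, we obtain
\[
L(t)\le X+\ell_{64}\,C_k(n_0)+\sum_{h=n_0+1}^t[c_k(h)]_h .
\]
If $s$ lies in stage $N'$, use $R=r_{N'}$, which is allowed because the ratios of the stages are nondecreasing. By induction and Lemma~\ref{lem:num2},
\[
RL(s)-(R-1)B(s)\le X+\bigl(R\ell_{N'}-(R-1)\beta\bigr)S(s)\le X.
\]
As $R-1\le\ell_{N'/2}$, we obtain
\[
L(t)\le X+\ell_{N'/2}\,C_k(s)+\sum_{h=s+1}^t[c_k(h)]_h .
\]
In both cases apply Lemma~\ref{lem:stage} one stage at a time, starting from stage $128$ or stage $N'$, respectively. The coefficient produced at the end of one stage is the coefficient required at the start of the next. We arrive at $L(t)\le X+\ell_NC_k(t)$, and~\eqref{eq:prefix} gives~\eqref{eq:late}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:flat}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
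If $m\le n_0$, Lemma~\ref{lem:initial} shows that all rounds are completed. Otherwise apply Lemma~\ref{lem:continue} with $\rho_s=R_s$ and
\[
X=(\alpha-\beta)S(n_0)\ge0.18\,S(n_0).
\]
Lemma~\ref{lem:initial} gives the first condition in~\eqref{eq:handoff}. Lemma~\ref{lem:charge} gives the second, because
\[
Q_k(s,n_0,R_s)\le\ell\,C_k(n_0)\le1.6\,C_k(n_0)+0.18\,S(n_0).
\]
Thus all positions are assigned within the budgets, and Lemma~\ref{lem:norm} gives the allocation.

For rational input, $\beta$ can be taken to be a partial sum of $\sum_j1/j!$ with polynomial encoding length. Every stage that occurs has $N<\sqrt m$. The score of a cost $c>0$ is a power of the grid's rational base, with exponent $O(N(1+|\ln c|))$ in absolute value. Each of the $nm$ scores is therefore computed exactly in polynomial time. The other steps use only sorting and polynomial-size rational arithmetic.
\end{proof}

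\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Modify Algorithm~\ref{alg} by giving every agent the budget $\beta w_i$ and making the first $n_0$ rounds exact. Consider a round $t\le n_0$. Some agent $k\le n_0$ has received nothing before it. Her budget is at least $\beta w_1/2\ge S(1)\ge c_k(1)$, so she is available in all rounds up to $t$. Hence round $t$ is completed and $L(t)\le C_k(t)\le S(t)$.

If $m>n_0$, apply Lemma~\ref{lem:continue} with $X=0$ and $\rho_s=1.6$. The first condition in~\eqref{eq:handoff} holds because $\beta\ge8/3$. The second is immediate from the definition of $Q_k$. Lemma~\ref{lem:norm} and the running-time bound above complete the proof.
\end{proof}

\section{Optimality of the factor $e$}

\begin{theorem}[Lower bound with exceptions]\label{thm:lower}
Fix $0<\gamma<e$, $\Lambda\ge1$, and an integer $d\ge1$. There is an instance in which at least $d$ agents have the largest weight and every $\Lambda$-WMMS allocation has $v_i(A_i)>\gamma\mu_i$ for more than $d$ agents $i$.
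\end{theorem}

We use the following result of Nguyen, Elbassioni, and Rothe~\cite[Sections~5.1--5.2]{NER26}. Let $p\ge4$ and $K\ge p+1$ be integers, and put $g=(1+1/p)^{p-3}$. Take groups of agents $G_1,\dots,G_K$ and blocks of chores $M_1,\dots,M_K$ with $|G_i|=|M_i|=2^{i-1}$. Let a chore of $M_j$ cost $2^{1-\max\{i,j\}}$ to an agent of $G_i$. Then there are positive weights for which the agent of $G_1$ has share at most $p/g$, and each agent of $G_i$ with $i\ge2$ has share at most $2^{1-i}/g$. The proof below is their pricing argument with one additional term.

\begin{proof}
Choose $p$ with $g>\gamma$, and replace every agent and every chore by $d$ copies. Copying the defining partitions shows that no share increases. Give each chore of $M_j$ the price $2^{1-j}$, so that the total price is $dK$.

Suppose a $\Lambda$-WMMS allocation gives the factor $\gamma$ to all but at most $d$ agents. For $i\ge2$, an agent of $G_i$ with factor $\gamma$ cannot hold a chore of $M_j$ with $j\le i$. The price of her bundle therefore equals its cost, and the same equality holds in $G_1$. Hence the agents with factor $\gamma$ receive total price at most $d\gamma(p+K-1)/g$.

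For any agent of $G_i$, price is at most $2^{i-1}$ times cost. Each exceptional agent thus receives price at most $\Lambda p/g$. Altogether $gK\le\gamma(p+K-1)+\Lambda p$, which is false for large $K$.
\end{proof}

\section{Conclusion}
A greedy rule based on residual budgets lowers the universal WMMS factor for chores from about $4.124$ to $2.9$. It also identifies $e$ as the exact answer when a constant number of agents may receive a larger constant factor, and when sufficiently many agents have weights near the maximum.

Whether every instance admits an $e$-WMMS allocation remains open. Our proof needs the extra budget only to absorb the averaging error on the first $n_0$ positions. By Theorem~\ref{thm:main}, any counterexample would become feasible after raising the budgets of at most $n_0$ agents by less than $7\%$.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:num1}]
We have $R_s=29/19$ for $1\le s\le3$ and $R_s=\frac{19}9(1-1/s)$ for $4\le s\le25$. Put $y_s=\frac{19}9(\alpha-R_s)$. For $s\ge1$ we have $0<y_s\le\alpha$, with $y_s=\alpha$ when $s\le3$.

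For the first claim it suffices to show $y_s+(\alpha s-y_s)/t\ge\alpha$. The left side is nonincreasing in $t$, and at $t=25$ it equals $0.96y_s+0.116s$. For $s\le3$ this is at least $\alpha$. For $s\ge4$ it is at least
\[
1.59+\frac{4.27}s+0.116s\ge1.59+2\sqrt{4.27\cdot0.116}>2.99.
\]

The second claim holds for $s\le3$ because $29/19<\varphi$. For $s\ge4$, the increment of $R_s-s/25$ from $s$ to $s+1$ is $\frac{19}{9s(s+1)}-\frac1{25}$, which is positive exactly when $s\le6$. The maximum is therefore attained at $s=7$, where it equals $\frac{38}{21}-\frac7{25}=\varphi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:num2}]
The logarithmic mean lies between the geometric and arithmetic means. Hence, for $x\ge13$,
\[
\frac1{x+0.5}\le\ln\Bigl(1+\frac1x\Bigr)\le\frac1{\sqrt{x(x+1)}}\le\frac1{x+0.49}.
\]
Taking $x=N+6$ gives $1-\frac{6.5}{N+6.5}\le\ln r_N\le1-\frac{6.49}{N+6.49}$. Now use $1-y\le e^{-y}\le1-y+y^2/2$ for $y\ge0$, together with $\frac aN-\frac{a^2}{N^2}\le\frac a{N+a}\le\frac aN$ for $a>0$. For $N\ge128$ this yields
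\[
\frac{eN}{N+6.5}\le r_N\le e-\frac{17.64}N+\frac{172}{N^2}\le e-\frac{16}N .
\]
It follows that $r_N>2.586>r$, that $r_{2N}\ge e-9/N\ge r_N$, and that $r_N-1\le e-1-13.2/N=\ell_{N/2}$. Summing the geometric series gives
\[
K_N=\Bigl(1+\frac7N\Bigr)(r_N-1)\le e-1-\frac{5.61}N+\frac{49}{N^2}+\frac{1204}{N^3}\le e-1-\frac5N .
\]
Finally, $N^2<m$ implies $\beta\ge e-1/N^2$. Therefore $\beta-1\ge\ell_N$ and
\[
\beta\Bigl(1-\frac1{r_N}\Bigr)\ge e-\frac e{r_N}-\frac1{N^2}\ge e-1-\frac{6.5}N-\frac1{N^2}\ge\ell_N.\qedhere
\]
\end{proof}

\end{document}
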